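\documentclass{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\VF}{\operatorname{VF}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title[Stein Spaces Characterized by their Automorphisms]{Singular and Pointed Stein Spaces Characterized by their Automorphisms}
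\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular normal Stein space with the density property is characterized, among normal Stein spaces with the density property, by its holomorphic automorphism group as an abstract group: every group isomorphism is induced by a biholomorphic or an antibiholomorphic map. The same holds for every Stein manifold with the density property and its group of base-point preserving automorphisms. The key fact is that these groups carry only one Polish group topology. We also answer a question of Andrist by showing that the Fatou--Bieberbach domains of a Stein manifold with the density property form a sub-basis of its topology.
\end{abstract}
\maketitle

\section{Introduction}
How much of a complex space can be read off from the composition law of its holomorphic self-maps? For the semigroup of all endomorphisms there is a good answer. Hinkkanen \cite{Hinkkanen}, Eremenko \cite{Eremenko}, Merenkov \cite{Merenkov}, and Buzzard and Merenkov \cite{BM} showed that semigroup isomorphisms come from biholomorphic or antibiholomorphic maps for $\CC$, for Riemann surfaces with non-constant bounded functions, for bounded domains and for $\CC^n$, respectively. Andrist \cite{Andrist} proved this for all finite dimensional Stein spaces containing a properly embedded line. Andrist and Wold \cite{AW} deduced it for Stein manifolds of dimension at least three with the density property, and further cases are treated in \cite{AZ}. In all these results the points of the space are available from the start, as the constant maps.

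The automorphism group contains no constant maps. Isaev and Kruzhilin \cite{IK} characterized $\CC^n$ among connected $n$-dimensional complex manifolds by this group together with its topology. The difficulty of working without the topology is the reason given in \cite{Andrist} for turning to endomorphisms, and \cite[\S 5.1]{Andrist} asks how small a sub-semigroup may be and still suffice.

For homeomorphisms and diffeomorphisms, the abstract group does suffice, by theorems of Whittaker \cite{Whittaker} and Filipkiewicz \cite{Filipkiewicz}, and it determines its Polish topology (Kallman \cite{Kallman}). These proofs use maps with small support. The results of D\'eserti \cite{Deserti} and of Cantat, Regeta and Xie \cite{CRX} on polynomial automorphisms use algebraic subgroups. A close holomorphic relative is the theorem of Cerveau and D\'eserti \cite{CD} on the automorphisms of the group of germs of biholomorphisms of $(\CC,0)$, which uses its maximal abelian subgroups. None of these tools is at hand for a Stein space of which only the density property is known.

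We write $\Aut(X,A)$ for the group of holomorphic automorphisms of $X$ which map the subset $A$ onto itself. The density property is due to Varolin \cite{Varolin1} for manifolds. For a singular space it is meant relative to the singular locus, as introduced by Kutzschebauch, Leuenberger and Liendo \cite{KLL}; see definition \ref{def_density}. Our main result is

\begin{theorem*}[\ref{thm_main}]
Let $X$ and $Y$ be normal Stein spaces with the density property. An isomorphism $\Phi$ of abstract groups has the form $g\mapsto\varphi\circ g\circ\varphi^{-1}$, for a unique biholomorphic or antibiholomorphic $\varphi:X\to Y$, in each of the following cases:
\begin{enumerate}
\item $\Phi:\Aut(X)\to\Aut(Y)$, and $X$ has at least one singular point.
\item $\Phi:\Aut(X,x_0)\to\Aut(Y,y_0)$, where $X$ and $Y$ are manifolds and $x_0\in X$, $y_0\in Y$ are arbitrary points.
\end{enumerate}
\end{theorem*}

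The first case includes every singular affine toric variety. The second applies to every Stein manifold with the density property, and replaces the endomorphism semigroup by a group of automorphisms. No Lie group action, torsion element or first integral is assumed beyond what the density property gives. Theorem \ref{thm_general} is a more general version, part of which needs no density property for $Y$. For the full automorphism group of a \emph{smooth} $X$ we obtain the conclusion only for isomorphisms of topological groups. The abstract case is not settled here; see section \ref{sec_questions}.

The central step is theorem \ref{thm_polish}: the groups in question have only one Polish group topology. If there were a second one, its completeness would solve an infinite system of nested commutator equations whose solution violates the Cauchy estimates at a point. Proving continuity through infinite systems of equations is an idea found in Dudley \cite{Dudley}, Dixon and Esterle \cite{DE} and Shelah \cite{Shelah}. The appeal to Taylor coefficients parallels \cite[Proposition 3.1]{Andrist}. Once $\Phi$ is continuous we differentiate it, and recover the points from a Lie algebra of vector fields by the method of Shanks and Pursell \cite{SP} and Grabowski \cite{Grabowski1,Grabowski2}.

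Section \ref{sec_fb} is independent of the others. It answers the second question of \cite[\S 5.2]{Andrist}: in every Stein manifold with the density property, the Fatou--Bieberbach domains form a sub-basis of the topology. For $\CC^n$ this follows from work of Buzzard and Hubbard \cite{BH}.

All Stein spaces below are connected, of dimension at least two and of bounded embedding dimension, so we regard them as closed analytic subsets of some $\CC^N$. All manifolds have countable topology.

\section{Automorphisms and Vector Fields}

\begin{definition}
A \emph{pair} $(X,A)$ consists of a normal Stein space $X$ and a closed analytic subset $A\supseteq\Sing X$ of codimension at least two, possibly empty. We put $M=X\setminus A$ and $n=\dim X$, and write $I\subseteq\OO(X)$ for the ideal of $A$.
\end{definition}

The manifold $M$ is connected. By Riemann's extension theorem $\OO(M)=\OO(X)$, and by the open mapping theorem the two topologies of compact convergence agree. Hence $\Aut(M)=\Aut(X,A)$, and convergence in this group may be tested on $M$ or on $X$. The space $\VF(M)$ of holomorphic vector fields on $M$ is an $\OO(X)$-module and acts on $\OO(X)$ by derivations. The automorphism group of a connected complex manifold is closed in its homeomorphism group, so it is a Polish group in the compact-open topology.

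\begin{definition}\label{def_density}
Let $\VF(X,A)$ be the module of vector fields $\xi$ with $\xi(\OO(X))\subseteq I$. We call $(X,A)$ a \emph{density pair} if one of the following holds:
\begin{itemize}
\item[(R)] $X$ has the \emph{density property relative to $A$}: for some $\ell\geq0$, the module $I^\ell\,\VF(X,A)$ lies in the closure of the Lie algebra generated by the complete fields in $\VF(X,A)$.
\item[(P)] $X$ is a manifold with the density property, and $A$ is finite.
\end{itemize}
Here the \emph{density property} of $X$ means (R) for $A=\Sing X$.
\end{definition}

In case (P) we do not know that $\Aut(X,A)$ contains any one-parameter subgroups. We therefore define its Lie algebra by sequences.

\begin{definition}
Let $Z$ be a complex manifold, possibly with components of different dimensions. Let $g_j\to\id$ in $\Aut(Z)$, and let $t_j\to0$ be positive numbers. We write $g_j=\id+O(t_j)$ if $(g_j-\id)/t_j$ is locally uniformly bounded in every chart for large $j$. We write $g_j=\id+t_j\xi+o(t_j)$ if these quotients converge locally uniformly to $\xi\in\VF(Z)$. For a subgroup $G\subseteq\Aut(Z)$, the set of all $\xi$ obtained in this way with $g_j\in G$ is denoted by $T(G)$.
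\end{definition}

\begin{lemma}\label{lem_powers}
Let $g_j\in\Aut(Z)$ and let $t_j\to0$ be positive.
\begin{enumerate}
\item If $g_j=\id+t_j\xi+o(t_j)$, and $m_j$ are positive integers with $m_jt_j\to0$, then $g_j^{m_j}=\id+m_jt_j\xi+o(m_jt_j)$.
\item We have $g_j=\id+O(t_j)$ if and only if $g_j^{m_j}\to\id$ for all sequences of positive integers with $m_jt_j\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g_j=\id+O(t_j)$, the points $g_j^i(x)$, $i\leq m_j$, stay within $O(m_jt_j)$ of $x$, locally uniformly in $x$. This gives one direction of (2), and (1) follows from $g^m(x)-x=\sum_{i<m}(g-\id)(g^i(x))$.

For the converse we use the averaging device of Cartan and Bochner. Fix a small coordinate ball $B$ and a small $\varepsilon>0$. There is $\delta>0$ such that $|g_j^m-\id|<\varepsilon$ on $B$ for all large $j$ and all $0\leq m\leq\delta/t_j$; otherwise a diagonal choice would contradict the hypothesis. Put $m=\lfloor\delta/t_j\rfloor$ and $P=\frac1m\sum_{i=0}^{m-1}g_j^i$. By the Cauchy estimates, $\|DP-\id\|\leq\frac12$ on $\frac12B$. For $x\in\frac14B$ we get
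\[
|g_j(x)-x|\leq2\,|P(g_j(x))-P(x)|=\frac2m\,|g_j^m(x)-x|\leq\frac{2\varepsilon}m=O(t_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_lie}
$T(G)$ is a closed, $G$-invariant, real Lie subalgebra of $\VF(Z)$.
\end{lemma}
\begin{proof}
Each $\xi\in T(G)$ can be realized along any given positive null sequence $s_j$: pass to a subsequence with $t_j/s_j\to0$, and apply lemma \ref{lem_powers}(1) with $m_j=\lceil s_j/t_j\rceil$. So let $g_j=\id+t_j\xi+o(t_j)$ and $h_j=\id+t_j\eta+o(t_j)$. The sequences $g_jh_j$, $g_j^{-1}$ and $gg_jg^{-1}$ yield $\xi+\eta$, $-\xi$ and $g_*\xi$. Rescaling $t_j$ yields the positive multiples of $\xi$. By the Cauchy estimates the expansions may be differentiated, so in a chart
\[
h_jg_j-g_jh_j=t_j^2\,(D\eta\cdot\xi-D\xi\cdot\eta)+o(t_j^2).
\]
Thus $(g_jh_j)^{-1}h_jg_j=\id+t_j^2[\xi,\eta]+o(t_j^2)$. Closedness follows by a diagonal argument.
\end{proof}

\begin{proposition}\label{prop_diff}
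Let $Z_1,Z_2$ be connected complex manifolds, and let $\Phi:G\to H$ be an isomorphism of topological groups between subgroups $G\subseteq\Aut(Z_1)$ and $H\subseteq\Aut(Z_2)$. Then there is an isomorphism of real Lie algebras $\psi:T(G)\to T(H)$ with $\psi(g_*\xi)=\Phi(g)_*\psi(\xi)$.
\end{proposition}
\begin{proof}
The graph $\Gamma$ of $\Phi$ acts on the disjoint union of $Z_1$ and $Z_2$. By lemma \ref{lem_lie}, $T(\Gamma)$ is a $\Gamma$-invariant subalgebra of $T(G)\times T(H)$. We show that it is the graph of a bijection $\psi$. By symmetry it suffices to treat its projection to $T(G)$.

The criterion in lemma \ref{lem_powers}(2) refers only to the topological group. So if $g_j=\id+t_j\xi+o(t_j)$, then $\Phi(g_j)=\id+O(t_j)$. By Montel's theorem, $\Phi(g_j)=\id+t_j\eta+o(t_j)$ along a subsequence. Hence the projection is onto. If $\xi=0$, a diagonal choice gives $s_j=o(t_j)$ with $g_j=\id+O(s_j)$. Then $\Phi(g_j)=\id+O(s_j)$ and $\eta=0$. Hence the projection is injective.
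\end{proof}

The next lemma contains all that the main theorem needs from the density property. An automorphism is \emph{tangent to the identity} at $b$ if it fixes $b$ and acts trivially on $\fm_b/\fm_b^2$, where $\fm_b$ is the maximal ideal of $\OO_{X,b}$.

\begin{lemma}\label{lem_density}
Let $(X,A)$ be a density pair and $G=\Aut(X,A)$, acting on $M$.
\begin{enumerate}
\item $T(G)$ contains an $\OO(X)$-module which spans $T_xM$ for every $x\in M$.
\item Every $x\in M$ has a neighborhood $U$ with a continuous map $\sigma:U\to G$ such that $\sigma(u)(x)=u$. In particular, $G$ is transitive on $M$.
\item For every $b\in A$ there is $a\in G\setminus\{\id\}$ which fixes $A$ pointwise and is tangent to the identity at $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of complete fields in $\VF(X,A)$ in case (R), and the set of all complete fields on $X$ in case (P). It is invariant under complex scalars and under the flows of its members. Differentiating along these flows shows that its closed linear span $\fe$ is a Lie algebra. Hence $\fe\supseteq I^\ell\,\VF(X,A)$ in case (R), and $\fe=\VF(X)$ in case (P). For $V_1,\dots,V_d\in\mathcal C$ and $s\in\CC^d$ we write
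\[
\beta(s)=\exp(s_1V_1)\circ\dots\circ\exp(s_dV_d).
\]
If $F$ is a finite set of smooth points and the values of the $V_i$ form a basis of $\bigoplus_{p\in F}T_pX$, then $s\mapsto\beta(s)|_F$ is biholomorphic near $s=0$. By Cartan's theorems A and B, such $V_i$ exist for every finite $F\subset M$ in case (R), and for every finite $F\subset X$ in case (P).
\begin{enumerate}
\item In case (R), lemma \ref{lem_lie} gives $\fe\subseteq T(G)$, which suffices. In case (P) it gives $T(\Aut(X))=\VF(X)$. Let $\xi$ vanish on $A$, and take $g_j=\id+t_j\xi+o(t_j)$ in $\Aut(X)$. Using $F=A$, we find $s^{(j)}=o(t_j)$ with $\beta(s^{(j)})|_A=g_j|_A$. Then $\beta(s^{(j)})^{-1}g_j$ lies in $G$ and has the same expansion. Thus $\VF(X,A)\subseteq T(G)$.
\item Invert $s\mapsto\beta(s)|_F$, with $F=\{x\}$ in case (R). In case (P) take $F=A\cup\{x\}$ and keep the points of $A$ fixed. It follows that the orbits of $G$ are open in the connected manifold $M$.
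\item Since $\fe$ is infinite dimensional, we can take $V_1,\dots,V_d$ linearly independent with $d$ arbitrarily large. Their values on a suitable finite subset of $M$ are independent, so $\beta$ is injective near $0$. Assign to $s$ the action of $\beta(s)$ on $\fm_b/\fm_b^2$ in case (R), and the $1$-jets of $\beta(s)$ at all points of $A$ in case (P). This is a continuous map into a manifold whose dimension does not depend on $d$. For large $d$, invariance of domain gives small $s\neq s'$ with the same image. Take $a=\beta(s)^{-1}\beta(s')$.\qedhere
\end{enumerate}
\end{proof}

\section{Continuity of abstract isomorphisms}

\begin{theorem}\label{thm_polish}
Let $(X,A)$ be a pair and $G=\Aut(X,A)$. The compact-open topology is the only Polish group topology on $G$ if the following two conditions hold:
\begin{enumerate}
\item For any distinct points $x_0,\dots,x_k\in M$ there is $\xi\in T(G)$ with $\xi(x_0)\neq0$ and $\xi(x_1)=\dots=\xi(x_k)=0$.
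\item Some $a\in G\setminus\{\id\}$ fixes $A$ pointwise and is tangent to the identity at a point $b\in A$.
\end{enumerate}
Both conditions hold for every density pair with $A\neq\emptyset$.
\end{theorem}

The last sentence is immediate from lemma \ref{lem_density}. For the rest of this section we assume (1) and (2).

Let $G_0$ be the subgroup fixing $A$ pointwise. It is \emph{normal} in $G$, and it acts on the finite dimensional algebras of jets at $b$:
\[
\rho_r:G_0\to\mathrm{GL}(\OO_{X,b}/\fm_b^{r+1}),\qquad\rho_r(g)f=f\circ g^{-1}.
\]
Put $G_r=\ker\rho_r$. Then $\bigcap_rG_r=\{\id\}$ by the identity theorem. If $g\in G_r$, the operator $f\mapsto f\circ g^{-1}-f$ maps $\fm_b^i$ into $\fm_b^{i+r}$. Hence $[G_r,G_1]\subseteq G_{r+1}$, and $G_1$ acts unipotently on all jets. In particular, $a\in G_1$ has infinite order. The map
\[
w:G\to G,\qquad w(x)=xax^{-1}a^{-1},
\]
satisfies $w(G)\subseteq G_0$ by normality, and $w(G_r)\subseteq G_{r+1}$. For its iterates we obtain
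\begin{equation}\label{eq_iterate}
w^{r+1}(G)\subseteq G_r,\qquad w^{r+1}(\id)=\id.
\end{equation}

Fix a relatively compact open neighborhood $U$ of $b$ in $X\subseteq\CC^N$ and set
\[
K_k=\{g\in G_0:|g^{-1}|\leq k\text{ on }U\},\qquad\text{so that}\quad G_0=\bigcup_{k\geq1}K_k.
\]
The jet maps $\OO(U)\to\OO_{X,b}/\fm_b^{r+1}$ are continuous \cite[Ch.~V, \S6]{GR}; at a smooth point this is the Cauchy estimate. Moreover, $\rho_r(g)$ depends polynomially on the jets of the components of $g^{-1}$. Therefore $\rho_r$ is continuous, and \emph{$\rho_r(K_k)$ is a bounded set of matrices for all $r$ and $k$}.

A \emph{nested word} is a map $W:G\to G$ which is a finite composition of copies of $w$ and of left translations by elements of $G_0$. Thus $W(x)$ is a group word in $x$ with constants in $G_0$. It is continuous for every group topology, and for $x\in G_0$ the matrix $\rho_r(W(x))$ depends only on $\rho_r(x)$.

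\begin{lemma}\label{lem_unbounded}
Let $\Sigma\neq\{\id\}$ be a normal subgroup of $G$ and $W$ a nested word. Then $\rho_r(W(\Sigma\cap G_1))$ is unbounded for some $r$.
\end{lemma}
\begin{proof} \hfill
\begin{enumerate}
\item Fix $t_j\to0$. Say that a sequence $x_j$ tends to $x\in G$ with velocity $\xi$ if $x_jx^{-1}=\id+t_j\xi+o(t_j)$. In that case, for any $c\in G$,
\begin{align*}
cx_j&\quad\text{has velocity}\quad c_*\xi,\\
x_jcx_j^{-1}c^{-1}&\quad\text{has velocity}\quad\xi-(xcx^{-1})_*\xi.
\end{align*}
\item Take $s\in\Sigma\setminus\{\id\}$, $\xi\in T(G)$ and $g_j=\id+t_j\xi+o(t_j)$ in $G$. The elements $s_j=w^2(g_jsg_j^{-1}s^{-1})$ lie in $\Sigma\cap G_1$. By the first step, $W(s_j)$ tends to $W(\id)$ with velocity $\Lambda\xi$, where
\[
\Lambda=\Lambda_1\cdots\Lambda_p\,(1-s)\in\ZZ[G]
\]
acts by push-forward and does not depend on $\xi$. Each $\Lambda_i$ is either a group element or of the form $1-a'$, with $a'$ conjugate to $a$.
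\item Since $a'$ has infinite order, no non-empty finite subset of $G$ is invariant under left translation by $a'$. So left multiplication by $1-a'$ is injective on $\ZZ[G]$, and $\Lambda\neq0$. Write $\Lambda=\sum n_ih_i$ with distinct $h_i\in G$ and $n_i\neq0$. Choose $x\in M$ such that the points $h_i^{-1}(x)$ are distinct. By condition (1) we can choose $\xi$ to be non-zero at exactly one of them. Then $(\Lambda\xi)(x)\neq0$, so $W(s_j)\neq W(\id)$ for large $j$.
\item Fix such a $j$, and $r$ with $\rho_r(W(s_j))\neq\rho_r(W(\id))$. Since $\rho_r(s_j)$ is unipotent, $\rho_r(W(s_j^m))$ is a polynomial in $m\in\ZZ$. Its values at $0$ and $1$ differ, so it is unbounded.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_polish}]
Let $\tau$ be a Polish group topology on $G$, with a complete metric $d$.
\begin{enumerate}
\item Let $\Sigma$ be the set of those $s\in G$ for which some sequence converges to $\id$ in $\tau$ and to $s$ in the compact-open topology. It is a normal subgroup. If it is trivial, the identity map between the two Polish groups has closed graph. It is then Borel in both directions, and hence a homeomorphism \cite[Theorems 14.12 and 9.10]{Kechris}. So assume $\Sigma\neq\{\id\}$.

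\item We construct $u_k\in G_0$ and integers $r_k$ such that the nested words
\[
v_k(x)=u_k\,w^{r_k+1}(x),\qquad W_k=v_1\circ\dots\circ v_k
\]
satisfy
\begin{gather}
W_k(G)\cap K_k=\emptyset,\label{eq_avoid}\\
d\big(v_i\circ\dots\circ v_k(\id),\;v_i\circ\dots\circ v_{k-1}(\id)\big)<2^{-k}\quad(1\leq i<k).\label{eq_cauchy}
\end{gather}
Let $W_0$ be the identity map, and suppose that $W_{k-1}$ is given. Lemma \ref{lem_unbounded}, applied to $W_{k-1}\circ w$, yields $r_k$ and $s\in\Sigma$ such that
\begin{equation}\label{eq_open}
\rho_{r_k}\big(W_{k-1}(w(g))\big)\notin\overline{\rho_{r_k}(K_k)}
\end{equation}
holds for $g=s$. Since $w(G)\subseteq G_0$, the left side is defined for all $g\in G$, and \eqref{eq_open} is an open condition in the compact-open topology.

Take a sequence $g_j$ tending to $s$ in that topology and to $\id$ in $\tau$. Put $u_k=w(g_j)$ with $j$ large. Then \eqref{eq_open} holds for $g_j$. By \eqref{eq_iterate}, for \emph{every} $x\in G$,
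\[
\rho_{r_k}(W_k(x))=\rho_{r_k}(W_{k-1}(u_k)),
\]
which proves \eqref{eq_avoid}. Finally, $v_k(\id)=w(g_j)$ tends to $\id$ in $\tau$ as $j\to\infty$, so \eqref{eq_cauchy} holds for large $j$ as well.

\item By \eqref{eq_cauchy} the $\tau$-limits $x_i=\lim_kv_i\circ\dots\circ v_k(\id)$ exist. They solve the infinite system
\[
x_i=v_i(x_{i+1}),\qquad i\geq1.
\]
Hence $x_1=W_k(x_{k+1})$ for all $k$. So $x_1$ lies in $G_0$, but by \eqref{eq_avoid} in none of the sets $K_k$. This is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor_homeo}
Let $G$ be as in theorem \ref{thm_polish} and let $Z$ be any connected complex manifold. Every abstract isomorphism of $G$ onto a closed subgroup of $\Aut(Z)$ is a homeomorphism.
\end{corollary}

\section{Conjugation for Stein spaces with the density property}

\begin{proposition}\label{prop_points}
Let $(X,A)$ be a density pair, $G=\Aut(X,A)$, and $Z$ a connected complex manifold of dimension $m$. Let $\Phi:G\to H$ be an isomorphism of topological groups onto a subgroup of $\Aut(Z)$. Then $m\geq n$.

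If $m=n$, there are a holomorphic or antiholomorphic map $\pi:Z\to X$ with $\pi\circ\Phi(g)=g\circ\pi$, and an $H$-invariant closed analytic subset $E\neq Z$, such that $\pi$ restricts to a covering map $Z\setminus E\to M$.
\end{proposition}
\begin{proof}
Put $\fg=T(G)$, and let $\psi:\fg\to\VF(Z)$ be given by proposition \ref{prop_diff}. Let $\fa$ be the largest $\OO(X)$-module contained in $\fg$. It is $G$-invariant, and it spans every tangent space of $M$ by lemma \ref{lem_density}. So the subalgebras $\fg_x=\{\xi\in\fg:\xi(x)=0\}$, $x\in M$, are pairwise distinct and have real codimension $2n$. The set
\[
\Theta=\{(\xi f)\,\xi:\xi\in\fa,\ f\in\OO(X)\}
\]
is also $G$-invariant and spans every tangent space. Put $d=2m(m+1)$, and let $E$ be the common zero set of the fields $\psi(u\theta)$ with $u\in I^d$ and $\theta\in\Theta$. It is analytic and $H$-invariant, and $E\neq Z$ because $\psi$ is injective.

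Fix $z\in Z\setminus E$. Let $\fk$ be the subalgebra of those $\xi\in\fg$ for which $\psi(\xi)(z)=0$. Let $\fk'$ consist of those for which the $1$-jet of $\psi(\xi)$ at $z$ vanishes. Their real codimensions are at most $2m$ and $d$, and $[\fk',\fg]\subseteq\fk$. Let $\fn$ be the largest $\OO(X)$-module contained in $\fk$.
\begin{enumerate}
\item \emph{For $\theta\in\Theta$, the ideal $J_\theta=\{u\in\OO(X):u\theta\in\fn\}$ has complex codimension at most $d$.} Let $\theta=(\xi f)\xi$. For all $u,v\in\OO(X)$,
\[
[u\xi,fv\xi]-[fu\xi,v\xi]=2uv\,\theta.
\]
So $u\in J_\theta$ as soon as $u\xi$ and $fu\xi$ lie in $\fk'$. These are at most $2d$ real linear conditions on $u$.

\item \emph{There is $x\in M$ at which $\fn$ does not span $T_xM$.} Suppose not. Given $x\in M$, take $\eta_1,\dots,\eta_n\in\fn$ forming a basis at $x$, and $f_1,\dots,f_n\in\OO(X)$ forming coordinates at $x$. Put $\Delta=\det(\eta_if_j)$. By Cramer's rule and the identity theorem, $\Delta\theta\in\sum\OO(X)\eta_i$ for every $\theta\in\Theta$. So $\Delta\in J_\theta$, and $\Delta(x)\neq0$. Thus $J_\theta$ has no zeros in $M$.

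Every maximal ideal of finite codimension in $\OO(X)$ is the ideal of a point, by Cartan's theorem B. Hence $I$ maps into the nilradical of $\OO(X)/J_\theta$, and $I^d\subseteq J_\theta$. As this holds for all $\theta$, we get $z\in E$, a contradiction.

\item \emph{For such an $x$ we have $\fk\subseteq\fg_x$.} Let $V\neq0$ be the quotient of the module of germs of vector fields at $x$ by the submodule generated by $\fn$. The germs are generated by some $\theta_1,\dots,\theta_n\in\Theta$. By step 1, each $J_{\theta_i}$ contains a non-zero polynomial in each of the coordinates $f_j$. So $V$ is finite dimensional.

Let $\zeta\in\fk$. The identity $u[\zeta,\eta]=[\zeta,u\eta]-(\zeta u)\eta$ shows that $[\zeta,\fn]\subseteq\fn$. So the bracket with $\zeta$ induces a linear operator on $V$. Its commutator with multiplication by a germ $u$ is multiplication by $\zeta u$. Taking traces gives $(\zeta u)(x)\cdot\dim V=0$ for all $u$. Hence $\zeta(x)=0$.

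\item Comparing codimensions gives $m\geq n$. From now on let $m=n$. Then $\fk=\fg_x$, which determines $x=:\pi(z)$. In other words,
\begin{equation}\label{eq_pi}
\psi(\fg_{\pi(z)})=\{\eta\in T(H):\eta(z)=0\},\qquad z\in Z\setminus E.
\end{equation}
The equivariance of $\psi$ implies that of $\pi$.

\item \emph{$\pi$ is holomorphic or antiholomorphic.} By \eqref{eq_pi} there is a real linear isomorphism $L:T_xM\to T_zZ$ with $\psi(\xi)(z)=L\,\xi(x)$ for all $\xi\in\fg$. Applying this to $[\zeta,\xi]$ with $\zeta\in\fg_x$ gives
\[
L\circ D\zeta(x)=D\psi(\zeta)(z)\circ L.
\]
The maps $D\zeta(x)$, $\zeta\in\fa\cap\fg_x$, exhaust the complex linear endomorphisms of $T_xM$. So $L^{-1}\circ i\circ L$ commutes with all of them and equals $\pm i$. That is, $L$ is complex linear or antilinear. Accordingly, for all $u\in\OO(X)$ and $\xi\in\fa$,
\begin{equation}\label{eq_factor}
\psi(u\xi)(z)=\tilde u(z)\,\psi(\xi)(z),\qquad\tilde u(z)=u(\pi(z))\ \text{ or }\ \overline{u(\pi(z))}.
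\end{equation}
Choosing $\xi$ with $\psi(\xi)(z)\neq0$ shows that $\tilde u$ is holomorphic on $Z\setminus E$. The constant $u=i$ shows that the same alternative holds on all of the connected set $Z\setminus E$.

By \eqref{eq_factor}, $\tilde u$ is meromorphic on $Z$, and $\tilde u^k\psi(\xi)=\psi(u^k\xi)$ is holomorphic for all $k$. So $\tilde u$ has no poles. Applied to the coordinates of $\CC^N$, this extends $\pi$ to a holomorphic or antiholomorphic map $Z\to X$.

\item Since $G$ is transitive, $\pi(Z\setminus E)=M$. Let $F$ be the fiber of $Z\setminus E$ over $x\in M$, and take $\sigma:U\to G$ from lemma \ref{lem_density}. Then $(u,z)\mapsto\Phi(\sigma(u))(z)$ is a homeomorphism of $U\times F$ onto the part of $Z\setminus E$ over $U$. By Sard's theorem some fiber is discrete, so all are.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm_main}
Let $X$ and $Y$ be normal Stein spaces with the density property. An isomorphism $\Phi$ of abstract groups has the form $g\mapsto\varphi\circ g\circ\varphi^{-1}$, for a unique biholomorphic or antibiholomorphic $\varphi:X\to Y$, in each of the following cases:
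\begin{enumerate}
\item $\Phi:\Aut(X)\to\Aut(Y)$, and $X$ has at least one singular point.
\item $\Phi:\Aut(X,x_0)\to\Aut(Y,y_0)$, where $X$ and $Y$ are manifolds and $x_0\in X$, $y_0\in Y$ are arbitrary points.
\end{enumerate}
\end{theorem}

Both cases are contained in the next theorem: take for $A$ and $B$ the singular loci, or the base points.

\begin{theorem}\label{thm_general}
Let $(X,A)$ be a density pair with $A\neq\emptyset$, let $(Y,B)$ be any pair, and let $\Phi:\Aut(X,A)\to\Aut(Y,B)$ be an isomorphism of abstract groups. Then $\Phi$ is a homeomorphism and $\dim Y\geq\dim X$. Moreover, $\Phi$ is conjugation by a unique biholomorphic or antibiholomorphic map $\varphi:X\to Y$ if one of the following holds:
\begin{enumerate}
\item $(Y,B)$ is a density pair. In this case $\varphi(A)=B$.
\item $X\setminus A$ is simply connected and $\dim Y\leq\dim X$.
\end{enumerate}
For $A=\emptyset$ the same conclusions hold if $\Phi$ is assumed to be a homeomorphism.
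\end{theorem}
\begin{proof}
By corollary \ref{cor_homeo}, or by assumption, $\Phi$ is a homeomorphism. So proposition \ref{prop_points} applies with $Z=Y\setminus B$.

In case (1) it also applies to $\Phi^{-1}$, so the dimensions agree. By lemma \ref{lem_density} the group $\Aut(Y,B)$ is transitive on $Z$, so $E=\emptyset$. By the same lemma the right side of \eqref{eq_pi} determines $z$, so $\pi$ is injective. In case (2) the covering $Z\setminus E\to M$ is injective, because $Z\setminus E$ is connected and $M$ is simply connected.

After replacing $X$ by its complex conjugate if necessary, $\pi:Z\setminus E\to M$ is therefore biholomorphic in both cases. By Riemann's extension theorem, $\pi$ extends from $Z$ to a map $Y\to X$, and its inverse extends from $M$ to a map $\varphi:X\to Y$. The extensions are inverse to each other and equivariant, since this holds on dense sets. In case (1) we have $\varphi(M)=Z$, so $\varphi(A)=B$.

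Any biholomorphic or antibiholomorphic map which induces $\Phi$ also induces $\psi$. By \eqref{eq_pi} its inverse agrees with $\pi$ on a dense set. This proves uniqueness.
\end{proof}

\begin{corollary}
For a density pair with $A\neq\emptyset$, the outer automorphism group of the abstract group $\Aut(X,A)$ has order two if $(X,A)$ admits an antiholomorphic automorphism, and is trivial otherwise.
\end{corollary}

\begin{example}[without the density property]
Let $X$ be the unit polydisc and $Y=\{z\in\CC^n:\sum|z_i|^4<1\}$, $n\geq2$. By Cartan's linearity theorem, $\Aut(X,0)$ and $\Aut(Y,0)$ both equal $(S^1)^n\rtimes S_n$, and the two domains are neither biholomorphic nor antibiholomorphic. Applying one discontinuous automorphism of $S^1$ in every factor gives a discontinuous automorphism of this group.
\end{example}

\begin{examples}[for theorem \ref{thm_general}] \hfill
\begin{enumerate}
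\item $(\CC^n,\{0\})$, $n\geq2$. Every automorphism of the abstract group $\Aut(\CC^n\setminus\{0\})$ is inner up to complex conjugation.
\item Any Stein manifold with the density property, with a non-empty finite subset. This includes the complex semisimple Lie groups, the smooth hypersurfaces $uv=f(x)$ for which $f$ has a smooth reduced zero fiber, and the Koras--Russell cubic; see the survey \cite{FK}.
\item Any singular normal affine toric variety $X$, with $A=\Sing X$ and the full group $\Aut(X)$. By \cite[Theorem 3.7 and Proposition 6.2]{KLL}, an affine toric variety has the density property relative to a torus-invariant subvariety $A\supseteq\Sing X$ whenever $X\setminus A$ is not the open orbit. This holds here, as $A$ has codimension at least two. Examples are the cyclic quotient singularities and the singular affine cones over Segre and Veronese varieties.
\end{enumerate}
\end{examples}

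\begin{example}[for theorem \ref{thm_polish}]
Let $X$ be a singular normal affine variety which is flexible in the sense of \cite{AFKKZ}. Then its holomorphic automorphism group has a unique Polish group topology, whether or not $X$ has the density property.

Indeed, let $\xi\neq0$ be a locally nilpotent derivation. Its kernel has transcendence degree $n-1$. For non-constant $f\in\ker\xi$ and polynomials $P$, the complete fields $P(f)\xi$ give condition (1) at general tuples of points. By infinite transitivity \cite[Theorem 0.1]{AFKKZ} it then holds at all tuples of smooth points. Since $\dim\Sing X\leq n-2$, some non-zero $f\in\ker\xi$ vanishes on $\Sing X$, and $a=\exp(f^2\xi)$ satisfies condition (2).
\end{example}

\section{Fatou--Bieberbach domains}\label{sec_fb}

In this section $X\subseteq\CC^N$ is a Stein manifold with the density property. As in \cite{Andrist}, a \emph{Fatou--Bieberbach domain} of $X$ is a proper open subset biholomorphic to $X$. Varolin \cite{Varolin2} constructed such domains by the push-out method of Dixon and Esterle \cite{DE}. We run finitely many of these constructions at once.

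\begin{theorem}\label{thm_fb}
For every $p\in X$ and every neighborhood $U$ of $p$ there are Fatou--Bieberbach domains $\Omega_1,\dots,\Omega_k$ of $X$ with $p\in\Omega_1\cap\dots\cap\Omega_k\subseteq U$. The number $k$ can be bounded in terms of $\dim X$ alone.
\end{theorem}

Here \emph{convex} means compact and $\OO(X)$-convex. A \emph{cell} is the image of the closed unit ball of $\CC^n$ under an injective holomorphic map into $X$ defined near that ball. Finitely many compact sets are \emph{separated} if they are pairwise disjoint and their union is convex. We use three consequences of the Oka--Weil theorem:
\begin{itemize}
\item Separated sets are convex and have separated neighborhoods.
\item They remain separated when each is replaced by a convex subset.
\item The images of smaller concentric closed balls in a convex cell are convex.
\end{itemize}

We also use the Anders\'en--Lempert theorem \cite{AL,FR,Varolin1} in the following form; see \cite[Theorem 4.10.5]{Forstneric} and \cite[Lemma 2.2]{FR}. \emph{Let $\phi_t$, $0\leq t\leq1$, be a smooth isotopy of injective holomorphic maps from a neighborhood of a compact set $C$ into $X$. If $\phi_0$ is the inclusion and every $\phi_t(C)$ is convex, then $\phi_1$ is a uniform limit on $C$ of automorphisms of $X$.}

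\begin{lemma}\label{lem_push}
Let $K,D_1,\dots,D_s$ be separated, where the $D_j$ are cells, and let $L$ be convex. Then there is $\theta\in\Aut(X)$, arbitrarily close to the identity on $K$, such that $\theta(L),D_1,\dots,D_s$ are separated.
\end{lemma}
\begin{proof}
Choose a neighborhood $K^+$ of $K$ such that $K^+,D_1,\dots,D_s$ are separated. The set $X\setminus K^+$ has no relatively compact component. So the centers $c_j$ of the cells can be moved in it, without collisions, to points $q_j\notin L$. The union of a convex set and a finite set is convex. Hence $\{q_1,\dots,q_s\}$ has a compact neighborhood $F$ such that $L,F$ are separated. For the same reason, the Anders\'en--Lempert theorem gives an automorphism $\alpha_1$, close to the identity on $K^+$, which maps each $c_j$ into the interior of $F$.

Next we shrink the cells radially towards their centers and keep $K^+$ fixed. The same theorem gives $\alpha_2$, close to the identity on $K^+$, with $\alpha_1\alpha_2(D_j)\subseteq F$ for all $j$. The union of these images is convex and lies in $F$, so it is separated from $L$. Take $\theta=(\alpha_1\alpha_2)^{-1}$.
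\end{proof}

Put $Q_r=\{z\in X:|\operatorname{Re}z_i|\leq r,\ |\operatorname{Im}z_i|\leq r\text{ for all }i\}$.

\begin{lemma}\label{lem_cover}
There is a number $q$, depending only on $N$, with the following property. For $0<r_0<r<R$ the set $Q_R\setminus Q_r$ can be covered by $q$ finite families of cells, such that $Q_{r_0}$ and the cells of any one family are separated.
\end{lemma}
\begin{proof}
Tile $\CC^N$ by a lattice of closed cubes of small side $\delta$. For a tile $C$, let $C^*$ be the concentric cube of side $6N\delta$. If $C$ meets $Q_R\setminus Q_r$, choose a point $x$ of the intersection and an index $i$ with $\max(|\operatorname{Re}x_i|,|\operatorname{Im}x_i|)>r$. Sort these tiles by $i$ and by their lattice position modulo $6N+1$. This gives $q=N(6N+1)^{2N}$ families.

For small $\delta$, uniformly in $x\in Q_R$, the manifold $X$ is a graph of small slope over $T_xX$ near $C^*$. Let $D_C$ be the part of $X\cap C^*$ whose orthogonal projection to $T_xX$ lies within distance $\sqrt{2N}\delta$ of $x$. It is a convex cell containing $X\cap C$.

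The cubes $C^*$ of one family are disjoint. They are components of a product of $N$ planar sets, each a finite disjoint union of closed squares, so their union is polynomially convex. For small $\delta$, the coordinate $z_i$ maps this union and the cube defining $Q_{r_0}$ onto disjoint polynomially convex subsets of $\CC$. By Runge's theorem and the Oka--Weil theorem, the union of all these cubes is polynomially convex. Hence $Q_{r_0}$ and the cells $D_C$ of the family are separated.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_fb}]
We may assume $N=2n+1$, $p=0$ and $U\neq X$. Choose $r_1>0$ with $Q_{r_1}\subseteq U$, put $r_2=r_1+1$, and fix a small $\varepsilon>0$.
\begin{enumerate}
\item We use $2q$ indices, of which $q$ are called odd and $q$ even. To each index we attach an automorphism $\alpha$, a convex set $L$ and a finite family of cells, such that $\alpha(L)$ and the cells are separated. At the start $\alpha=\id$, $L=Q_{r_1/2}$, and there are no cells.

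\item In step $m\geq1$ we update the indices of the same parity as $m$. Inductively, $r_m<r_{m+1}$ are given, and the cells and the sets $\alpha(L)$ of these indices lie in some $Q_{r_0}$ with $r_0<r_m$. Cover $Q_{r_{m+1}}\setminus Q_{r_m}$ by lemma \ref{lem_cover}, and add one of the $q$ families to each of these indices. Separation is preserved.

Now apply lemma \ref{lem_push} to $\alpha(L)$, the cells, and the convex set $\alpha(Q_{r_{m+1}})$, with $|\theta-\id|<2^{-m}\varepsilon$ on $\alpha(L)$. Replace $\alpha$ by $\theta\alpha$ and $L$ by $Q_{r_{m+1}}$. Finally, choose $r_{m+2}>r_{m+1}+1$ so large that the inductive assumption holds in step $m+2$.

\item For each index the automorphisms converge locally uniformly to a holomorphic map $f:X\to X$ with $|f-\id|\leq\varepsilon$ on $Q_{r_1/2}$. For small $\varepsilon$, the map $f$ is non-degenerate and $p\in f(X)$. By Hurwitz's theorem it is injective. Its image misses the interior of every cell of that index and, being open, misses the whole cell.

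Every point outside $Q_{r_1}$ lies in a cell of some index. So the intersection of the $2q$ images is contained in $U$. It remains to discard the images which equal $X$.\qedhere
\end{enumerate}
\end{proof}

\section{Open questions}\label{sec_questions}

\subsection{Manifolds without base point}
The proof of theorem \ref{thm_polish} needs a non-trivial normal subgroup with a fixed point. A transitive group has none.

\begin{question}
Let $X$ and $Y$ be Stein manifolds with the density property. Is every abstract isomorphism $\Aut(X)\to\Aut(Y)$ a homeomorphism?
\end{question}

By the last sentence of theorem \ref{thm_general}, a positive answer would remove the singular point from theorem \ref{thm_main}(1). We do not know the answer even for $X=Y=\CC^2$.

\subsection{Coverings}
In theorem \ref{thm_general}(2), simple connectivity serves only to exclude the covering of proposition \ref{prop_points}.

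\begin{question}
Can this covering have more than one sheet when $\Phi$ maps onto the full automorphism group of $Z$?
\end{question}

\end{document}
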